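\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cut}{\mathrm{Cut}_{\triangle}}
\newcommand{\At}{A_{\triangle}}
\newcommand{\Lap}{\mathrm{Lap}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\wmax}{w_{\max}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{Private Synthetic Graphs for Triangle-Motif Cuts\\ via Plain Multiplicative Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the differentially private (DP) release of a synthetic graph that approximates the triangle-motif size of every cut of an input graph $G$. The main theorem of Peng and Xu (COLT 2025) is a polynomial-time $(\eps,\delta)$-DP algorithm with additive error $O(\sqrt{W\ell_3(G)}\,n\wmax\,\eps^{-3/2}\log^2(n/\delta))$. Here $n$ is the number of vertices, $W$ and $\wmax$ are the total and the largest edge weight, and $\ell_3(G)$ is the local sensitivity of triangles. We give a short, self-contained proof of this theorem, with the smaller error $O(n\wmax\sqrt{T\log(n/\delta)/\eps})$, where $T\le W\ell_3(G)$ is the total triangle weight. The proof rests on one observation: a multiplicative update of the edge weights is also a multiplicative update of the triangle weights, in which motif cuts are linear.
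\end{abstract}

\section{Introduction}
The edges of a graph often record private facts, such as who knows whom or who paid whom. Differential privacy \cite{DMNS06} allows one to publish information about such a graph while limiting what can be learned about any one edge. A synthetic graph is a particularly convenient thing to publish, because any existing algorithm can be run on it at no further cost in privacy.

Most work on synthetic graphs preserves the number of edges across each cut \cite{GRU12,BBDS12,EKKL20,LUZ24}. In motif-based clustering \cite{BGL16} and sparsification \cite{KMSST22}, however, a cut is judged by the number of \emph{triangles} it separates. This led Peng and Xu \cite{PX25} to the following question.

\emph{How accurately can a polynomial-time private algorithm reproduce the triangle-motif sizes of all cuts by a single weighted graph?}

The apparent obstacle is that these sizes are cubic in the edge weights, so the natural error function is not convex, and \cite{PX25} develops considerable machinery to restore convexity. In this paper we show that convexity in the edge weights is not needed.

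\subsection{Basic Definitions and Our Contributions}
Fix a vertex set $V$ of size $n\ge3$. We identify a graph $G$ on $V$ with its vector $w\in\R_{\ge0}^{\binom V2}$ of edge weights, and write $W=\norm{w}_1$ and $\wmax=\norm{w}_\infty$. A triple $\tau=\{a,b,c\}$ has weight $t_\tau(w)=w_{ab}w_{bc}w_{ca}$, and $T(w)=\sum_\tau t_\tau(w)$ is the total triangle weight. The \emph{triangle-motif size} $\Cut^{(G)}(S,V\setminus S)$ is the sum of $t_\tau(w)$ over the triples that meet both $S$ and $V\setminus S$. The local sensitivity of triangles is $\ell_3(G)=\max_{a\ne b}\sum_{c\ne a,b}w_{ac}w_{bc}$. Counting each triangle through its edges gives $3T(w)\le W\ell_3(G)$.

Two graphs are \emph{neighboring} if $\norm{w-w'}_1\le1$. An algorithm $\mathcal M$ is \emph{$(\eps,\delta)$-DP} if $\Pr[\mathcal M(w)\in\mathcal O]\le e^{\eps}\Pr[\mathcal M(w')\in\mathcal O]+\delta$ for all neighboring $w,w'$ and all measurable sets $\mathcal O$. As in \cite{PX25}, we assume that $W\le n^{c}$ for a fixed constant $c\ge1$. Throughout,
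\[
0<\delta<1,\qquad L=\ln(n/\delta)>1,\qquad 0<\eps\le L .
\]
This includes the usual range $\eps\le1$. No range for $\eps$ is stated in \cite{PX25}, but some upper limit is necessary (Appendix~\ref{app:eps}).

\begin{theorem}\label{thm:main}
There is a polynomial-time $(\eps,\delta)$-DP algorithm that, on an input graph $G$ of total triangle weight $T$, outputs a graph $G'$ on $V$ with nonnegative weights such that, with probability at least $3/4$,
\[
\max_{S\subseteq V}\left|\Cut^{(G)}(S,V\setminus S)-\Cut^{(G')}(S,V\setminus S)\right|=O\!\left(n\wmax\sqrt{TL/\eps}\right).
\]
In particular, the error is
\begin{equation}\label{eq:px}
O\!\left(\sqrt{W\ell_3(G)}\cdot n\wmax\cdot\eps^{-3/2}\log^2(n/\delta)\right).
\end{equation}
\end{theorem}

The bound \eqref{eq:px} is the main theorem of \cite[Theorem~1]{PX25}. It follows from the first bound because $T\le W\ell_3(G)$ and $(L/\eps)^{1/2}\le(L/\eps)^{3/2}\le L^2\eps^{-3/2}$. The weights may be arbitrarily small, and the algorithm is not told $W$, $\wmax$, $T$ or $\ell_3(G)$. Beyond elementary facts, the proof uses only the Laplace mechanism, basic composition, and a standard solver for convex programs.

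\subsection{Related Work}
The closest work is \cite{PX25}, which introduced the problem and also proves a lower bound that we do not revisit. It builds on the algorithm of Eli\'a\v{s}, Kapralov, Kulkarni and Lee \cite{EKKL20} (EKKL), which preserves edge cuts with error $\tilde O(\sqrt{Wn/\eps})$. We build on EKKL too. The idea of steering multiplicative updates by Gaussian samples from a log-determinant regularized semidefinite program (SDP) is theirs, and Lemma~\ref{lem:stable} is a version of their privacy analysis. Private multiplicative weights goes back to Hardt and Rothblum \cite{HR10}; see also \cite{GRU12,HLM12}.

The same SDP underlies recent algorithms for edge cuts with relative error \cite{EKK+26,LM26}. In particular, Liu and Meng \cite{LM26} use, as we do, an unnormalized relative entropy, one Gaussian sample per step, and R\'enyi composition \cite{Mir17}. The fact that multiplicative updates preserve a product form is classical in the fitting of log-linear models \cite{DR72}. Our private cap on the weights is in the spirit of smooth sensitivity \cite{NRS07}. Our contribution is to see that these ideas, once combined, handle triangle-motif cuts directly.

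\subsection{Our Techniques}
\paragraph{The approach of Peng and Xu.}
They run mirror descent on the edge weights, adding a quadratic penalty to make the objective convex. The penalty suffices only under upper bounds on the individual weights. Every step therefore ends with a Bregman projection, which is computed by a greedy routine and verified through the KKT conditions.

\paragraph{Our approach.}
Motif cuts are linear in the vector $t(w)$ of triangle weights. If all edge weights are at most $u$, this vector has $\ell_1$ sensitivity at most $nu^2$. So we would like to run private multiplicative weights on triples. The concern, raised in \cite[Appendix~A]{PX25}, is that a weighting of triples need not come from any graph. But every update we need multiplies the weight of $\{a,b,c\}$ by a factor of the form
\[
e^{\pm\eta(g_ag_b+g_bg_c+g_cg_a)}=e^{\pm\eta g_ag_b}\cdot e^{\pm\eta g_bg_c}\cdot e^{\pm\eta g_cg_a},
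\]
which is a product over its three edges. Hence the update can be carried out on the edges, and \emph{every iterate is a graph}. An average of iterates could lose this form, so we output a random iterate instead.

\paragraph{Key differences from the earlier proof.}
\begin{itemize}
\item We measure progress by relative entropy on triples. This removes the convexity penalty, Danskin's theorem, the projection and its KKT analysis.
\item We never estimate the local sensitivity. One noisy cap on all edge weights is enough.
\item A one-dimensional Gaussian moment replaces the Hanson--Wright inequality.
\item The two privacy lemmas that \cite{PX25} takes from EKKL are replaced by a short midpoint argument, which applies directly to approximate SDP solutions.
\end{itemize}

\section{Preliminaries}
For matrices we write $M\bullet X=\sum_{a,b}M_{ab}X_{ab}$ and $\norm{M}_1=\sum_{a,b}|M_{ab}|$, and we put
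\[
\norm{M}_{\pm}=\max_{x\in\{\pm1\}^V}|x^\top Mx| .
\]

\subsection{Differential Privacy}
We use three standard facts \cite{DR14}. Adding noise $\Lap(b)$ to a real function that changes by at most $\eps b$ between neighbors is $(\eps,0)$-DP, and $\Pr[|\Lap(b)|>z]=e^{-z/b}$. Post-processing preserves privacy. Under adaptive composition, the parameters $\eps$ and $\delta$ add up.

\subsection{Motif Cut and Motif Adjacency Matrix}
The \emph{triangle adjacency matrix} $\At(w)$ of \cite{BGL16} has zero diagonal and entries $\At(w)_{ab}=\sum_{\tau\supset\{a,b\}}t_\tau(w)$ for $a\ne b$. For $x\in\R^V$ and $\tau=\{a,b,c\}$, let $q_\tau(x)=x_ax_b+x_bx_c+x_cx_a$. Then
\begin{equation}\label{eq:quad}
x^\top\At(w)\,x=2\sum_\tau t_\tau(w)\,q_\tau(x).
\end{equation}

\begin{fact}\label{fact:cut}
Let $D=\norm{\At(w)-\At(w')}_\pm$. Then $|T(w)-T(w')|\le D/6$, and the triangle-motif sizes of any cut in $w$ and in $w'$ differ by at most $D/4$.
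\end{fact}
\begin{proof}
If $x$ is the sign vector of a cut, then $q_\tau(x)=-1$ when $\tau$ crosses the cut and $q_\tau(x)=3$ otherwise. By \eqref{eq:quad}, the size of the cut is $(\one^\top\At\one-x^\top\At x)/8$, and $T=\one^\top\At\one/6$.
\end{proof}

\begin{fact}\label{fact:sens}
If all entries of $w$ and $w'$ lie in $[0,u]$, then
\[
\tfrac16\norm{\At(w)-\At(w')}_1\le\norm{t(w)-t(w')}_1\le nu^2\norm{w-w'}_1 .
\]
\end{fact}
\begin{proof}
A triple contributes to six entries of $\At$. For the second inequality, change one edge at a time. The edge lies in $n-2$ triples, and in each of them the other two edges have product at most $u^2$.
\end{proof}

\subsection{Convex Optimization}
Let $\mathcal D$ be the set of symmetric positive definite $n\times n$ matrices with unit diagonal. For symmetric $N$, consider the concave function
\[
F_N(X)=N\bullet X+\ln\det X,\qquad X\in\mathcal D .
\]
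Note that $\ln\det X\le\operatorname{tr}X-n=0$ on $\mathcal D$. Maximizing $F_N$ is a standard determinant maximization problem \cite{VBW98}.\footnote{The ellipsoid method \cite[Section~2.2]{Bub15} also gives Fact~\ref{fact:solver}. Put $\xi=\kappa^2/(2+2\norm{N}_1)$. By concavity, passing from $X$ to $(1-\xi)X+\xi I$ lowers $F_N$ by at most $\kappa^2/2$, so we may require $X\succeq\xi I$. On this smaller set $|F_N|\le\norm{N}_1+n\ln(1/\xi)$. Among symmetric matrices with unit diagonal, the set lies between the Frobenius balls of radii $1/2$ and $n$ around $I$.} We count operations on real numbers, including exact Gaussian and Laplace sampling, at unit cost.

\begin{fact}\label{fact:solver}
Given $N$ and $\kappa\in(0,1)$, a deterministic algorithm finds a matrix $X_\kappa(N)\in\mathcal D$ with $F_N(X_\kappa(N))\ge\sup_{\mathcal D}F_N-\kappa^2$, in time polynomial in $n$, $\log(2+\norm{N}_1)$ and $\log(1/\kappa)$.
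\end{fact}

\section{The Algorithm}
\paragraph{Preprocessing.}
We first choose a cap on the edge weights. It should not be much larger than $\wmax$, and little weight should lie above it. Both requirements are expressed by one number:
\[
\psi(w)=\min_{z\ge1/n}\left\{\ln z+\frac{\eps}{9}\,\ex_w(z)\right\},\qquad\text{where }\ \ex_w(z)=\sum_e\max(w_e-z,0).
\]
The expression in braces is concave between consecutive edge weights and increasing beyond $\wmax$. So the minimum is attained at $1/n$ or at an edge weight, and is easy to compute.

\paragraph{Our algorithm.}
Algorithm~\ref{alg:main} caps the weights and estimates the total triangle weight. If the estimate is small, the empty graph is already accurate. Otherwise the algorithm starts from a uniformly weighted clique and updates it multiplicatively.

\begin{algorithm}[ht]
\caption{Private release of triangle-motif cuts}\label{alg:main}
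\begin{algorithmic}[1]
\STATE Draw independent $Z_1,Z_2\sim\Lap(1/3)$.
\STATE Release $u=\exp(\psi(w)+1+Z_1)$. Set $\bar w_e=\min(w_e,u)$, \ $\Delta=nu^2$, \ $\Gamma=n\Delta L/\eps$.
\STATE Release $\tilde T=T(\bar w)+9\Delta Z_2/\eps$. If $\tilde T<400^2\,\Gamma$, return the empty graph.\label{line:stop}
\STATE Set $\eta=(\Gamma/\tilde T)^{1/2}$, \ $K=\lceil L/\eta^2\rceil$, \ $\kappa=\eps\eta/(60L)$, \ $\lambda=6\Delta/\kappa$.
\STATE Set $w^{(1)}_e=\tilde T^{1/3}/n$ for every pair $e$.
\FOR{$k=1,\dots,K$}
\STATE Let $M_k=\At(\bar w)-\At(w^{(k)})$.
\STATE Release a uniform sign $\sigma_k\in\{\pm1\}$ and a sample $g^{(k)}\sim\mathcal N\big(0,X_\kappa(\sigma_kM_k/\lambda)\big)$.
\STATE Set $w^{(k+1)}_{ab}=w^{(k)}_{ab}\exp\big(\eta\sigma_k\,g^{(k)}_ag^{(k)}_b\big)$ for every pair $\{a,b\}$.
\ENDFOR
\RETURN $w^{(k)}$ for a uniformly random $k\in\{1,\dots,K\}$.
\end{algorithmic}
\end{algorithm}

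Whenever the loop is reached, the parameters satisfy
\begin{equation}\label{eq:params}
\kappa\le\eta\le\frac1{400},\qquad L\le K\eta^2\le2L,\qquad \lambda n=\frac{360\,\Gamma}{\eta}=360\,\eta\tilde T .
\end{equation}

\section{Analysis of the Algorithm}
Section~\ref{sec:sdp} shows that the Gaussian sample detects the error of the current graph and reveals little about the input. Sections~\ref{sec:privacy} and~\ref{sec:utility} deduce privacy and utility. Section~\ref{sec:time} bounds the running time and completes the proof of Theorem~\ref{thm:main}.

\subsection{The SDP Approximation}\label{sec:sdp}
\begin{lemma}\label{lem:detect}
Let $M$ be symmetric with zero diagonal, and let $\lambda>0$ and $0<\kappa\le1/2$. If $\sigma$ is a uniform sign and $g\sim\mathcal N(0,X_\kappa(\sigma M/\lambda))$, then
\[
\E[\sigma\,g^\top Mg]\ge\tfrac14\norm{M}_\pm-\lambda n .
\]
\end{lemma}
\begin{proof}
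Fix $\sigma$, and write $N=\sigma M/\lambda$ and $X=X_\kappa(N)$. For $x\in\{\pm1\}^V$, the matrix $(I+xx^\top)/2$ lies in $\mathcal D$ and has determinant at least $2^{-n}$. Hence
\[
\E[g^\top Ng\mid\sigma]=N\bullet X\ge F_N(X)\ge\tfrac12x^\top Nx-n\ln2-\kappa^2\ge\tfrac12x^\top Nx-n .
\]
So $\E[\sigma g^\top Mg\mid\sigma]\ge\frac12m_\sigma-\lambda n$, where $m_\sigma=\max_x\sigma x^\top Mx$. Both $m_{+1}$ and $m_{-1}$ are nonnegative, because $x^\top Mx$ has mean zero for uniform $x$, and one of them equals $\norm{M}_\pm$. Now average over $\sigma$.
\end{proof}

\begin{lemma}\label{lem:stable}
Let $N,N'$ be symmetric with $\norm{N-N'}_1\le\kappa$, and let $P,P'$ be the densities of $\mathcal N(0,X_\kappa(N))$ and $\mathcal N(0,X_\kappa(N'))$. If $s\ge1$ and $s\kappa\le1/12$, then
\[
\E_{g\sim P}\big[(P(g)/P'(g))^s\big]\le\exp(20s^2\kappa^2).
\]
\end{lemma}
\begin{proof}
Call the two covariance matrices $X,X'$, and let $Y=(X+X')/2\in\mathcal D$. Diagonalizing $Y^{-1/2}(X-Y)Y^{-1/2}$ gives an invertible $B$ and a diagonal $\Theta=\operatorname{diag}(\theta_1,\dots,\theta_n)$ with
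\[
Y=BB^\top,\qquad X=B(I+\Theta)B^\top,\qquad X'=B(I-\Theta)B^\top .
\]
The rows of $B$ are unit vectors, so every entry of $B\Theta B^\top$ is at most $\norm{\theta}_2$ in absolute value. Adding the inequalities $F_N(X)\ge F_N(Y)-\kappa^2$ and $F_{N'}(X')\ge F_{N'}(Y)-\kappa^2$ gives
\[
\norm{\theta}_2^2\le-\sum_i\ln(1-\theta_i^2)\le(N-N')\bullet B\Theta B^\top+2\kappa^2\le\kappa\norm{\theta}_2+2\kappa^2 .
\]
Therefore $\norm{\theta}_2\le2\kappa$, and in particular $(2s+1)|\theta_i|\le1/2$.

The expectation we want is $\int P^{1+s}(P')^{-s}$. After the substitution $g=Bz$ it splits into one-dimensional Gaussian integrals, and equals
\[
\prod_i(1+\theta_i)^{-s/2}\,(1-\theta_i)^{(s+1)/2}\,\big(1-(2s+1)\theta_i\big)^{-1/2}.
\]
Take logarithms and use $y-y^2\le\ln(1+y)\le y$ for $|y|\le1/2$. The linear terms cancel, leaving at most $\frac12\big(s+(2s+1)^2\big)\norm{\theta}_2^2\le20s^2\kappa^2$.
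\end{proof}

\subsection{Privacy Analysis}\label{sec:privacy}
\begin{theorem}[Privacy Guarantee]\label{thm:privacy}
Algorithm~\ref{alg:main} is $(\eps,\delta)$-DP.
\end{theorem}
\begin{proof}
Let $w,w'$ be neighbors. For every $z$ we have $|\ex_w(z)-\ex_{w'}(z)|\le1$, so $|\psi(w)-\psi(w')|\le\eps/9$. Thus releasing $u$ is $(\eps/3,0)$-DP. Fix $u$. Capping does not increase $\ell_1$ distances, so Fact~\ref{fact:sens} gives
\[
|T(\bar w)-T(\bar w')|\le\Delta,\qquad\norm{\At(\bar w)-\At(\bar w')}_1\le6\Delta=\kappa\lambda .
\]
By the first bound, releasing $\tilde T$ is $(\eps/3,0)$-DP.

Now fix $\tilde T$ as well, and suppose that the loop is reached. Let $R$ be the likelihood ratio of the transcript $(\sigma_k,g^{(k)})_{k\le K}$ under $w$ and under $w'$. The graph $w^{(k)}$ is determined by the earlier rounds. So, given those rounds and $\sigma_k$, the matrices $\sigma_kM_k/\lambda$ for the two inputs are at distance at most $\kappa$ in $\norm{\cdot}_1$. Take $s=6L/\eps\ge1$, so that $s\kappa=\eta/10$. Applying Lemma~\ref{lem:stable} conditionally in each round, and then \eqref{eq:params}, we get on input $w$
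\[
\E[R^s]\le e^{K\eta^2/5}\le e^{L},\qquad\text{hence}\qquad\Pr[R>e^{\eps/3}]\le e^{L-s\eps/3}=e^{-L}\le\delta .
\]
So the transcript is $(\eps/3,\delta)$-DP. The output is a post-processing of the three releases.
\end{proof}

\subsection{Utility Analysis}\label{sec:utility}
Write $T=T(w)$ and $\bar T=T(\bar w)$. The next lemma is the only place where the product form of the update is used.

\begin{lemma}\label{lem:mw}
Fix $u$ and $\tilde T$ such that the loop is reached and $\bar T\le2\tilde T$. Then the output $w^{\mathrm{out}}$ satisfies
\[
\E\norm{\At(\bar w)-\At(w^{\mathrm{out}})}_\pm=O\big((\Gamma\tilde T)^{1/2}\big).
\]
\end{lemma}
\begin{proof}
Let $p=t(\bar w)$, $r^{(k)}=t(w^{(k)})$ and $D_k=\norm{M_k}_\pm$. With the convention $0\ln0=0$, consider the potential
\[
\Phi_k=\sum_\tau\Big(p_\tau\ln\frac{p_\tau}{r^{(k)}_\tau}-p_\tau+r^{(k)}_\tau\Big),
\]
all of whose terms are nonnegative. Since $r^{(1)}_\tau=\tilde T/n^3$ and $p_\tau\le\bar T\le2\tilde T$, we have $\Phi_1\le\bar T\ln(2n^3)+\tilde T\le9L\tilde T$.

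Condition on the rounds before $k$, and write $\sigma=\sigma_k$ and $g=g^{(k)}$. Multiplying the updates of the three edges of $\tau$ gives
\[
r^{(k+1)}_\tau=r^{(k)}_\tau e^{y_\tau},\qquad y_\tau=\eta\sigma q_\tau(g).
\]
By \eqref{eq:quad}, $\sum_\tau(p_\tau-r^{(k)}_\tau)y_\tau=\frac\eta2\,\sigma g^\top M_kg$. Therefore
\begin{equation}\label{eq:step}
\Phi_{k+1}-\Phi_k=-\frac\eta2\,\sigma g^\top M_kg+\sum_\tau r^{(k)}_\tau\,(e^{y_\tau}-1-y_\tau).
\end{equation}
Lemma~\ref{lem:detect} controls the first term. For the second, put $h=\sum_{a\in\tau}g_a^2$, so that $|y_\tau|\le\eta h$. Since $8\eta\le1$ and $\exp$ is convex,
\[
e^{y_\tau}-1-y_\tau\le\sum_{j\ge2}\frac{(\eta h)^j}{j!}\le(8\eta)^2e^{h/8}\le\frac{64\eta^2}{3}\sum_{a\in\tau}e^{3g_a^2/8}.
\]
Each $g_a$ is a standard Gaussian, so $\E e^{3g_a^2/8}=2$ and the right side has mean $128\eta^2$. Also $\sum_\tau r^{(k)}_\tau\le2\tilde T+D_k/6$ by Fact~\ref{fact:cut}. Using \eqref{eq:params}, the conditional mean of \eqref{eq:step} is thus at most
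\[
-\frac\eta8D_k+\frac{\eta\lambda n}{2}+128\eta^2\Big(2\tilde T+\frac{D_k}{6}\Big)\le-\frac{\eta}{16}D_k+436\,\eta^2\tilde T .
\]
Sum over $k$, and use $\Phi_{K+1}\ge0$ and $K\ge L/\eta^2$:
\[
\frac1K\sum_{k=1}^K\E D_k\le\frac{16}{\eta}\Big(\frac{9L\tilde T}{K}+436\,\eta^2\tilde T\Big)=O(\eta\tilde T).
\]
The left side is the expectation in the lemma, and $\eta\tilde T=(\Gamma\tilde T)^{1/2}$.
\end{proof}

\begin{theorem}[Utility Guarantee]\label{thm:utility}
Let $\alpha=n\wmax\sqrt{TL/\eps}$. With probability at least $0.85$, we have $|Z_1|,|Z_2|\le1$ and Algorithm~\ref{alg:main} has error $O(\alpha)$ on every cut.
\end{theorem}
\begin{proof}
Fix $Z_1,Z_2$ with $|Z_1|,|Z_2|\le1$. This event has probability at least $1-2e^{-3}>0.9$. Let $w^*=\max(\wmax,1/n)$, and let $z^*$ attain the minimum in $\psi(w)$. Then $\ln z^*\le\psi(w)\le\ln w^*$, and so
\begin{equation}\label{eq:good}
\frac1n\le z^*\le u\le e^2w^*,\qquad\ex_w(u)\le\ex_w(z^*)\le\frac9\eps\ln(nw^*),\qquad|\tilde T-\bar T|\le\frac{9\Delta}{\eps}\le3\Gamma .
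\end{equation}

\emph{Case 1: $\wmax<1/n$.} Here $nu\le e^2$, so $\bar T\le n^3u^3/6\le2n^2u^2\le2\Gamma$ and $\tilde T\le5\Gamma$. The output is the empty graph, and its error is at most $T\le(T\cdot n^3\wmax^3)^{1/2}\le\alpha$.

\emph{Case 2: $\wmax\ge1/n$.} Now $u=O(\wmax)$, so $(\Gamma\bar T)^{1/2}=O(\alpha)$. Also $\ex_w(u)=O(L/\eps)$, because $\wmax\le n^c$. Capping changes the size of any cut by at most $\norm{t(w)-t(\bar w)}_1$. This is at most $T$, and by Fact~\ref{fact:sens} it is at most $n\wmax^2\ex_w(u)$. It is therefore at most the geometric mean of these two bounds, which is $O(\alpha)$.

It remains to compare the output with $\bar w$. If the algorithm stops in Line~\ref{line:stop}, then $\bar T=O(\Gamma)$ by \eqref{eq:good}, and the empty graph has error at most $\bar T=O((\Gamma\bar T)^{1/2})$. Otherwise \eqref{eq:good} gives $\tilde T/2\le\bar T\le2\tilde T$. Then Lemma~\ref{lem:mw}, Markov's inequality and Fact~\ref{fact:cut} bound the error on all cuts by $O((\Gamma\bar T)^{1/2})$, except with probability $0.05$.
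\end{proof}

\subsection{Complexity Analysis}\label{sec:time}
To make the running time polynomial in the worst case, we stop and return the empty graph as soon as one of the conditions
\begin{equation}\label{eq:abort}
1/n\le u\le e^2n^c,\qquad K\le\lceil Ln^c\rceil,\qquad\sum_k\norm{g^{(k)}}_2^2\le20nK
\end{equation}
is violated.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The conditions \eqref{eq:abort} involve only released values, so Theorem~\ref{thm:privacy} still applies.

Suppose that $|Z_1|,|Z_2|\le1$. The first condition holds by \eqref{eq:good}. If the loop is reached, then $\tilde T\le2\bar T\le2\Delta W$, by Fact~\ref{fact:sens} applied to $\bar w$ and the empty graph. So $K=\lceil\eps\tilde T/(n\Delta)\rceil$ satisfies the second condition. Since $\E\norm{g^{(k)}}_2^2=n$, the third fails with probability at most $0.05$. By Theorem~\ref{thm:utility}, the error is $O(n\wmax\sqrt{TL/\eps})$ with probability at least $0.8$.

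Finally, as long as \eqref{eq:abort} holds, we have $w^{(k)}_e\le\tilde T^{1/3}e^{20nK}$, $\tilde T\le Kn\Delta/\eps$, $\lambda\ge1/n$ and $\eta\ge K^{-1/2}$. So $K$, $\log(2+\norm{M_k/\lambda}_1)$ and $\log(1/\kappa)$ are all polynomial in $n$, $L$ and $\log(2+1/\eps)$. By Fact~\ref{fact:solver}, so is the running time.
\end{proof}

\section{Conclusion}
Triangle-motif cuts can be released by the same multiplicative update as edge cuts, provided that progress is measured on triples. This gives the theorem of Peng and Xu, with better dependence on $\eps$ and $\log(n/\delta)$. The argument relies on the fact that whether a triangle crosses a cut is a quadratic function of the vertex signs. For motifs on four or more vertices this fails, and it would be interesting to find a substitute.

\appendix
\section{More Discussions}
Neither of the following remarks is used in the proof.

\subsection{The Range of the Privacy Parameter}\label{app:eps}
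A packing argument in the style of \cite{HT10} shows that no algorithm achieves \eqref{eq:px} for all $\eps$. Let $n$ be a large multiple of $8$, and take $\eps=\sqrt n$ and $\delta=1/n$. By the Gilbert--Varshamov bound there are $2^{\Omega(n)}$ sets $U\subset V$ of size $n/2$ with $|U\setminus U'|\ge n/8$ for any two of them. Let $G_U$ be the clique on $U$ with all weights $n^{-2}$. It is a neighbor of the empty graph, and for it \eqref{eq:px} is $o(n^{-3})$.

A set $S\subseteq U\setminus U'$ of size $n/8$ defines a cut of size $\Omega(n^{-3})$ in $G_U$ and of size $0$ in $G_{U'}$. So no output is accurate for two of these graphs. On the empty input, privacy forces each of these $2^{\Omega(n)}$ disjoint sets of accurate outputs to have probability at least $e^{-\sqrt n}(3/4-\delta)$, which is impossible.

\subsection{On the Convexity Penalty}
There is a second reason to avoid the penalty of \cite{PX25}: we could not verify the step of their analysis that bounds the penalized objective $f_\triangle$ at the output. For $G\sim G(n,1/2)$, constant $\eps$ and inverse-polynomial $\delta$, the stated bound is $\tilde O(n^{5/2})$. But $f_\triangle$ is at least $\Omega(n)$ times the squared Euclidean distance from the output to the rescaled input. Rounding the output would then recover all but $\tilde O(n^{3/2})$ entries of the adjacency matrix, which privacy rules out. The difficulty appears to be that one Laplace vector is reused in all inner iterations, so the gradient estimates are not unbiased given the past. Theorem~\ref{thm:main} shows that the statement of their theorem is unaffected.

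\end{document}
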